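\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\Large \bf Survival of Rapidity Gaps with Pomeron Loops\\
at the Edge of the Interaction Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gap survival probability in high-mass diffraction is calculated in
triple-pomeron theory with two transverse dimensions and all pomeron loops.
The result is asymptotically exact for a small coupling $r$, rapidities of
order $\ln(1/r)$, and impact parameters at which one-pomeron exchange is of
order unity. It generalizes the eikonalized Schwimmer formula. It is shown
that at the edge of the disc only gaps shorter than a critical length survive,
and that the exponent of the mass spectrum depends on energy.
\end{abstract}

\section{Absorptive corrections to diffraction and interactions between pomerons}

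Cross sections of processes with a rapidity gap are reduced by additional
inelastic interactions, which fill the gap. In reggeon theory \cite{Gribov}
the reduction is measured by the survival probability $S^2$, the ratio of the
full cross section to the triple-pomeron pole term. Let hadron 1 dissociate into a
system which covers the rapidity interval $y_M$, and let $y=Y-y_M$ be the gap.
The fan diagrams of the Schwimmer model \cite{Schwimmer} give, after
eikonalization \cite{Boreskov,Kaidalov},
\be\label{sch}
S^2=S_{Sch}^2\exp\left(-2g_1g_2e^{\Delta Y}S_{Sch}\right),\qquad
S_{Sch}=\frac1{1+\epsilon\,(2e^{\Delta Y}-e^{\Delta y}-1)} .
\ee
Here $\Delta=\alpha_P(0)-1>0$, $g_i$ are the pomeron couplings to the hadrons,
$r$ is the triple coupling and $\epsilon=rg_2/\Delta$. Kaidalov
\cite{Kaidalov} concluded from eq.~(\ref{sch}) that at large $Y$ pomeron
interactions raise $S^2$ above its eikonal value. The formula requires
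$g_1\ll g_2$, and it has neither loops nor diffusion in the impact parameter $b$.
Loops and the edge of the interaction region were left as open problems in
ref.~\cite{Kaidalov}.

Diffraction with loops was later studied without transverse dimensions
\cite{zero}. The Mueller--Patel--Salam--Iancu (MPSI) approximation for large
loops \cite{MPSI} was applied to soft diffraction at zero pomeron slope
\cite{GLMM} and to dipole scattering \cite{Levin}. For a nonzero slope
there are numerical calculations \cite{KBB,KB,Ost}. The asymptotic gap
distribution for QCD fan diagrams was derived in refs.~\cite{MM}. I do not know
of an analytic result for $S^2$ with both loops and diffusion in $b$.

Such a result is obtained below for two hadrons with comparable couplings. The
main formula is eq.~(\ref{main}), and it is proved in Section 4. Its proof starts
from the sum of all diagrams and does not assume that large loops dominate.
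The tools come from the theory of branching processes: additive martingales
\cite{Biggins} and the spine decomposition \cite{spine}. The closest
mathematical work is that of Chataignier and Pain \cite{CP} on overlaps in
branching Brownian motion. It is compared with the present results in Section 5.

\section{Stochastic form of the theory and an exact formula for the survival
probability}

To regularize the loops I take the transverse plane to be the lattice
$\mathbb Z^2$. The bare propagator solves
$\partial_sG_s=(\alpha'\nabla^2+\Delta)G_s$ with $G_0(x)=\delta_{x,0}$, where
$s$ denotes rapidity and $\nabla^2$ is the nearest-neighbour Laplacian. Then
\[
\sum_xG_s(x)e^{p\cdot x}=e^{\omega(p)s},\qquad
\omega(p)=\Delta+2\alpha'\sum_{i=1,2}(\cosh p_i-1),\qquad v(p)\equiv\nabla\omega(p).
\]
The theory with triple vertices is equivalent to the It\^o equation
(see for example \cite{Cardy})
\be\label{sde}
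dN_s=(\alpha'\nabla^2N_s+\Delta N_s-r^2N_s^2)\,ds+\mu(ds)+\sqrt{2N_s}\,dB_s ,
\ee
with an independent Brownian motion at each site. The source $\mu\ge0$ may
have atoms in $s$ and a bounded density. Hadron $i$, with eikonal couplings,
corresponds to $\mu=a_i\delta(s)\delta_{x,0}$, where $a_i=g_i/r$. Each field is
counted from the centre of its own hadron, and the overlap of two fields is
\[
Z(N,N')=r^2\sum_xN(x)N'(b-x).
\]
I write $N^0$ for the solution with the same noise but without the term
$-r^2N^2$, and $Z^0$ for the overlap of such solutions. Also
$(f,g)=\sum_xf(x)g(x)$.

The following properties are known (ref.~\cite{HW}, Proposition 2.1, Lemma 3.3
and Theorem 3). Eq.~(\ref{sde}) has a unique solution. For fixed noise the
solution increases with the initial field and with the drift. Hence it increases
with $\mu$, and $N\le N^0$. For independent fields with given initial values, the
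elastic $S$-matrix $S_{el}=\av{\exp[-Z(N_t,N'_{Y-t})]}$ does not depend on the
frame $t$. The field $N^0$ is a branching process. Its mean is $G*\mu$, and for
a source at $s=0$
\be\label{fan}
\av{e^{-(N^0_s,u_0)}}=e^{-(N_0,u_s)},\qquad
\partial_su=\alpha'\nabla^2u+\Delta u-u^2 .
\ee
The last equation sums the fan diagrams.

No pomeron is cut inside the gap. The intact hadron therefore evolves across it
independently in the amplitude and in its conjugate, giving two copies $N',N''$.
I define the diffractive cut by this standard prescription \cite{KB}.
The cross section at fixed $b$ for masses below $y_M$, without the elastic
term, is
\be\label{gap}
\sigma(y_M)=\av{\exp[-Z(N_{y_M},N'_y+N''_y)]}-S_{el}^2 .
\ee
This is the variance of $\Phi(N_{y_M},y)$, where
$\Phi(f,y)=\av{\exp[-Z(f,N'_y)]}$. By frame independence $\Phi(N_t,Y-t)$ is a
martingale, and It\^o's formula gives
\be\label{F}
F\equiv\frac{d\sigma}{dy_M}
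=2r^4\sum_x\av{N_{y_M}(x)N'_y(b-x)N''_y(b-x)\,e^{-Z(N_{y_M},N'_y+N''_y)}} .
\ee
The pole term is $F_0=2rg_1g_2^2\sum_xG_{y_M}(x)G_y(b-x)^2$, and $S^2=F/F_0$.

As a check, put $\alpha'=0$ and remove the loops. Then $N=N^0$, while
$r^2N'=r^2N''$ solves the fan equation with the initial value $\Delta\epsilon$.
By eq.~(\ref{fan}) the first term of eq.~(\ref{gap}) is
$\exp(-2g_1g_2e^{\Delta Y}S_{Sch})$. Its derivative reproduces eq.~(\ref{sch}),
which was obtained from the AGK rules.

The three field factors in eq.~(\ref{F}) can be removed by the identity
\be\label{spine}
\av{N_t(x)H(N_t)}=\int\sum_z\mu(ds,z)\,G_{t-s}(x-z)\av{e^{-A}H(\tilde N_t)},
\qquad A=r^2\!\int_s^t\tilde N_u(\xi_u)\,du .
\ee
Here $H$ is bounded, and the spine $\xi$ is a walk with generator
$\alpha'\nabla^2$ from $(s,z)$, conditioned to end at $(t,x)$. The field
$\tilde N$ solves eq.~(\ref{sde}) with the additional source
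$2\delta_{\cdot,\xi_u}du$. To derive this, let $\cal L$ be the generator of
eq.~(\ref{sde}). The product rule gives
\[
{\cal L}[N(x)H]=N(x)\Big[{\cal L}+2\frac{\partial}{\partial N(x)}
+\Delta-r^2N(x)\Big]H+[\alpha'\nabla^2N(x)+\mu(x)]H .
\]
Let $H$ depend on $x$, sum over $x$, and move the Laplacian onto $H$. The
operator acting on $H$ becomes the generator of the pair $(\tilde N,\xi)$
with the potential $\Delta-r^2\tilde N(\xi)$, and $\mu$ supplies an inhomogeneous
term. Eq.~(\ref{spine}) is the Feynman--Kac solution of this equation.

Applying it to each of the three fields gives
\be\label{exact}
S^2=\av{\exp\big[-A-A'-A''-Z(\tilde N_{y_M},\tilde N'_y+\tilde N''_y)\big]} .
\ee
The spines $\xi,\xi',\xi''$ start at the origin and are conditioned on
$\xi_{y_M}+\xi'_y=\xi_{y_M}+\xi''_y=b$. They are the three pomerons of the pole
diagram. Eq.~(\ref{exact}) holds for all couplings and energies. In particular
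$S^2\le1$ with all loops included.

\section{Survival probability at the edge of the disc}

For a vector $k$ put
\[
h_s(x)=e^{k\cdot x-\omega(k)s},\qquad D(p)=\omega(k)-k\cdot v(p).
\]
I consider the limit $r\to0$, $Y\to\infty$ with $a_1,a_2$ fixed and
\be\label{limit}
b/Y\to v(k),\qquad D(k)>0,\qquad r^2G_Y(b)\to\nu\in(0,\infty).
\ee
The one-pomeron amplitude $g_1g_2G_Y(b)$ then tends to $\chi=a_1a_2\nu$, so $b$
lies at the edge of the disc. The rapidity is $Y\simeq\ln(1/r^2)/D(k)$, which
can be any fixed multiple $\ge1$ of
\[
Y_0=\Delta^{-1}\ln(1/r^2).
\]
At $Y\simeq Y_0$ the centre of the disc becomes opaque. A large loop has
relative size $\nu$ in this limit, so loops cannot be treated perturbatively.

Let $\xi^p$ be the walk with tilt $p$, which jumps by a unit vector $e$ at the
rate $\alpha'e^{p\cdot e}$. Its velocity is $v(p)$, and
$\ln h_s(\xi^p_s)$ has the drift $-D(p)$.

For a source of bounded support, $M_T=(N^0_T,h_T)$ is a nonnegative martingale once the
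source has ended. Denote its limit by $W[\mu]$. The branching property and
translation invariance give
\be\label{U}
\av{e^{-\theta W[\mu]}}=\exp\Big[-\int\sum_z\mu(ds,z)\,U(\theta h_s(z))\Big].
\ee
By eq.~(\ref{fan}), $U(\theta e^{k\cdot x+\omega(k)s})$ is a travelling wave of the
fan equation. The function $U$ is increasing and concave. It satisfies $U\le\Delta$,
since a field of mass $a$ dies out with probability $e^{-a\Delta}$. Moreover
$U'(0)=1$, by the usual argument \cite{Biggins}. Weighting with $M_T$ adds a spine
of tilt $k$, whose contribution to the mean of $M_T$ is at most
$2\int_0^\infty h_s(\xi^k_s)ds$. This is finite almost surely, so $M_T$ is
uniformly integrable.

Now add to the source $a\delta(s)\delta_{x,0}$ the source
$2\delta_{\cdot,\xi^p_s}ds$ for $s\le T$. As $T\to\infty$ the variable $W[\mu]$
increases to a limit $W_{a,p}$, with
\be\label{J}
\av{e^{-\theta W_{a,p}}}=e^{-aU(\theta)}J_p(\theta),\qquad
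J_p(\theta)=\av{\exp\Big[-2\int_0^\infty U(\theta h_s(\xi^p_s))\,ds\Big]}.
\ee
Since $J_p(\infty)=0$, $W_{a,p}$ is strictly positive. It is finite for $D(p)>0$.
For $D(p)\le0$ the walk spends an infinite time in the region $h_s\ge1$. Then
$J_p(\theta)=0$ for $\theta>0$, and $W_{a,p}=\infty$.

The main result is the following. {\it Let $y_M/Y\to\lambda\in(0,1)$ in the limit
(\ref{limit}), and define $q$ by
$v(k)=\lambda v(2q)+(1-\lambda)v(q)$. Then
\be\label{main}
S^2\to\av{e^{-a_1U(\Theta)}J_{2q}(\Theta)},\qquad \Theta=\nu\,(W'+W''),
\ee
where $W',W''$ are independent copies of $W_{a_2,q}$. The limit is nonzero
if and only if $D(2q)>0$.}

The variable $\Theta$ is always finite. Indeed, each $q_i$ lies between $0$ and
$k_i$, so that $D(q)\ge D(k)>0$.

The two factors in eq.~(\ref{main}) generalize the eikonal and Schwimmer
factors of eq.~(\ref{sch}). Loops enter through the average over $\Theta$, which
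amounts to independent random couplings of hadron 2 in the amplitude and in its
conjugate. For $k=0$ one has $U=\Delta\theta/(\Delta+\theta)$ and
$J_0=(1+\theta/\Delta)^{-2}$. Inverting eq.~(\ref{J}) gives an expression of the
MPSI type,
\[
S^2\to\int_0^\infty d\tau\,\Big(\frac\tau\beta\Big)^{3/2}e^{-\tau-\beta}
I_3(2\sqrt{\beta\tau})\,
\frac{e^{-a_1\Delta\zeta/(1+\zeta)}}{(1+\zeta)^2},\qquad
\zeta=\frac{\nu\tau}{\Delta^2},\quad\beta=2a_2\Delta .
\]
For $a_2\to\infty$ at fixed $\nu a_2$ the integral concentrates at
$\zeta=2\epsilon G_Y(b)$. This is eq.~(\ref{sch}) for $\epsilon\ll1$ and
$\Delta y_M\gg1$, with $e^{\Delta Y}$ replaced by $G_Y(b)$.

The case $k\ne0$ is most transparent on a fine lattice, where
$\omega(p)\simeq\Delta+\alpha'p^2$. With ${\cal D}=\theta\,d/d\theta$, the
functions in eq.~(\ref{main}) then solve the ordinary differential equations
\[
(\alpha'k^2{\cal D}^2-\omega(k){\cal D}+\Delta)\,U=U^2,\qquad
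(\alpha'k^2{\cal D}^2-D(p){\cal D})\,J_p=2UJ_p .
\]
Here $q=k/(1+\lambda)$, and $\kappa^2\equiv\alpha'k^2/\Delta=1-Y_0/Y$. It follows
that $D(2q)=\Delta[1+\kappa^2-4\kappa^2/(1+\lambda)]$, and the condition for
survival becomes
\be\label{crit}
y<y_*=\frac{2YY_0}{2Y-Y_0}.
\ee
For $Y\le\frac32Y_0$ it is satisfied for every $\lambda$. At higher energies the
longer gaps are absorbed completely, although $\chi$ remains finite. The reason is that the
upper pomeron of the pole diagram moves with the velocity $v(2q)$. For $y>y_*$
it overtakes the receding boundary of the opaque region of hadron 2.

Eq.~(\ref{main}) can now be compared with the eikonal value $e^{-2\chi}$. For
small $\chi$ it is lower, because $\av{W_{a,p}}>a$. For large $\chi$ and
$D(2q)>0$ it is higher. To see this, note that
$h_s(\xi_s^{2q})\le Ce^{-cs}$ for all $s$ with positive probability. Together with
$U\le\min(\theta,\Delta)$ this bounds $S^2$ from below by a power of $1/\chi$.
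Thus the increase found in ref.~\cite{Kaidalov} persists with loops for short
gaps and large opacity. For $D(2q)\le0$ the effect has the opposite sign at every
value of $\chi$.

\section{Summation of the loops}

In this section $c,C$ are positive constants. In the estimates, $k$ and $q$ solve
$b=Yv(k)=y_Mv(2q)+yv(q)$ at the running values of $Y$, $y_M$ and $b$. They
converge to the vectors of Section 3.

\medskip\noindent
{\it a) Propagators and spines.} If $P^p_s$ is the distribution of $\xi^p_s$, then
$G_s(x)=e^{\omega(p)s-p\cdot x}P^p_s(x)$. By the local limit theorem
$P_s^p\le C/(1+s)$, and $sP^p_s(x)$ tends to a positive constant when $x-sv(p)$
stays bounded. Take $p=k$ and use $Y/(1+Y-u)\le1+u$. For $0\le u\le Y$ this gives
\be\label{prop}
r^2\le CYe^{-D(k)Y},\qquad r^2G_{Y-u}(b-z)\le C(1+u)h_u(z).
\ee
For fixed $u,z$ it also gives $r^2G_{Y-u}(b-z)\to\nu h_u(z)$.

Two ensembles of spines are needed. The first is that of eq.~(\ref{exact}), to
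which I assign the tilts $(2q,q,q)$. The second has two spines, which start in a
fixed bounded region of $(s,z)$ and satisfy $\xi_t+\xi'_{Y-t}=b$, with $t/Y$ tending
to a point of $(0,1)$. Its tilts are $(k,k)$. In both cases the product of the
tilting factors is constant on the constraint. The spines are therefore
independent tilted walks conditioned on this constraint.

By the local limit theorem the constraint has a probability of order $Y^{-2}$ in
the first ensemble and $Y^{-1}$ in the second. Fixing initial segments of given
length changes this probability by a factor which tends to one. Hence these
segments converge in total variation to independent tilted walks. Fixing the
first halves of all the walks increases the probability by at most a constant
factor. On the second halves a deviation of order $Y$ has probability
$O(Y^2e^{-cY})$. The exponential maximal inequality thus gives, for any
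$\delta>0$ and a spine of tilt $p$,
\be\label{straight}
{\rm Prob}\big(|\xi_s-sv(p)|>\delta s\ \mbox{for some}\ s\ge T\big)
\le Ce^{-cT}+o(1).
\ee

\medskip\noindent
{\it b) Two estimates.} Assume here that $D(p)>0$ for all spines of the ensemble.
Let a spine of hadron 1 and a spine of hadron 2 have tilts $p,p'$ and end at the
rapidities $t,t'$. The definitions of $k$ and $q$ give
$D(p)t+D(p')t'=D(k)Y$. So each of the two terms is at most $(D(k)-c)Y$.

Let $\tilde\mu$ be the source including the spine. Since
$\tilde N\le\tilde N^0$, the mean of $A$ for a given spine is at most
$r^2\int ds\int\sum_z\tilde\mu(du,z)G_{s-u}(\xi_s-z)$. By eq.~(\ref{straight}) the
spine stays within $\delta Y$ of its straight line with probability tending to one.
Using $G_s(x)\le e^{\omega(k)s-k\cdot x}$, the mean is then bounded by
$Cr^2Y^2e^{D(p)t+2|k|\delta Y}$. For small $\delta$ this vanishes by
eq.~(\ref{prop}). Therefore
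\be\label{A}
A\to0\quad\mbox{in probability, for each spine.}
\ee

Next, let $R_T\ge0$ be the decrease of $Z^0$ when the sources on both spines are
switched off at the rapidity $T$ from their hadrons. For given spines the mean of
$Z^0$ is
\[
\iint\sum_{z,z'}\tilde\mu(ds,z)\,\tilde\mu'(ds',z')\,r^2G_{Y-s-s'}(b-z-z').
\]
By eq.~(\ref{prop}) the mean of $R_T$ is at most
$C[K_T(1+K_0')+(1+K_0)K'_T]$, where $K_T=\int_T^t(1+s)h_s(\xi_s)ds$. Outside an
event whose probability is bounded as in eq.~(\ref{straight}),
$h_s(\xi_s)\le e^{-cs}$ for all $s\ge T$. So $K_0$ is bounded in probability and
$K_T$ is small, and
\be\label{R}
\lim_{T\to\infty}\limsup_{Y\to\infty}\av{\min(2,R_T)}=0 .
\ee

\medskip\noindent
{\it c) Factorization of the overlap.} Let $\mu,\mu'$ be fixed sources of bounded
support, and let $t/Y$ tend to a point of $(0,1)$. I shall show that, with the
same noises for all $r$,
\be\label{fact}
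Z(N_t,N'_{Y-t})\to\nu\,W[\mu]\,W[\mu']\quad\mbox{in probability,}
\ee
and that $Z^0$ has the same limit.

Eq.~(\ref{spine}), applied to both fields, gives
$\av Z=\av{Z^0}\langle e^{-A-A'}\rangle$. The last average is over the second
ensemble, for which $D(k)>0$. The mean $\av{Z^0}$ is bounded by eq.~(\ref{prop}), and
$Z\le Z^0$. Hence eq.~(\ref{A}) implies $\av{|Z^0-Z|}\to0$, and it is enough to
consider $Z^0$.

Take $T$ beyond the supports of the sources. Let $m$ be the mean of $Z^0$
conditioned on both fields at the rapidity $T$. By eq.~(\ref{prop}) and dominated
convergence,
\[
m=\sum_{z,z'}N_T^0(z)N'^{\,0}_T(z')\,r^2G_{Y-2T}(b-z-z')\to\nu M_TM'_T .
\]
The deviation from $m$ is controlled by a size-bias coupling, as in Stein's
method \cite{GR}. Put $H(Z^0)=\max(-1,\min(1,Z^0-m))$ and apply
eq.~(\ref{spine}) to the evolution after $T$. It shows that weighting with $Z^0/m$
is the same as switching on the spine sources after $T$. This increases $Z^0$ by
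$R_T$. In the conditional average, therefore,
\[
\av{(Z^0-m)H(Z^0)}=m\av{H(Z^0+R_T)-H(Z^0)}\le m\av{\min(2,R_T)} .
\]
Now average over the fields at $T$. By eq.~(\ref{spine}) again, the weight $m$
continues the two spines back to the sources. We obtain
\[
\av{\min(|Z^0-m|,|Z^0-m|^2)}\le\av{Z^0}\av{\min(2,R_T)},
\]
with the last average in the second ensemble. Let $Y\to\infty$ and then
$T\to\infty$. Eq.~(\ref{R}) and the convergence of $M_T,M_T'$ give
eq.~(\ref{fact}).

A by-product is $S_{el}\to\langle e^{-\nu W[\mu]W[\mu']}\rangle$. This is the MPSI
form of the elastic amplitude, now with diffusion in $b$.

\medskip\noindent
{\it d) Proof of eq.~(\ref{main}).} In eq.~(\ref{exact}) drop $A,A',A''$ and switch
off the three spine sources at $T$. Both changes increase the average. For given
initial segments of the spines, eq.~(\ref{fact}) applies to both overlaps. The
segments converge by a). Letting $T\to\infty$ afterwards, we find by monotone
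convergence
\be\label{upper}
\limsup S^2\le\av{\exp[-\nu\,W_{a_1,2q}(W'+W'')]} .
\ee
By eq.~(\ref{J}) this is the right side of eq.~(\ref{main}). For $D(2q)\le0$ it is
zero, since $W_{a_1,2q}=\infty$ and $W'>0$, and the proof is complete.

For $D(2q)>0$ it is positive, and b) applies to all three spines. Each overlap in
eq.~(\ref{exact}) is at most the corresponding $Z^0$. The latter equals its value
with the sources switched off at $T$, plus $R_T$. By eqs.~(\ref{A}) and (\ref{R})
the terms $A,A',A''$ and $R_T$ drop out when first $Y\to\infty$ and then
$T\to\infty$. Eq.~(\ref{fact}) for $Z^0$ then shows that $\liminf S^2$ is not
smaller than the right side of eq.~(\ref{upper}). This proves eq.~(\ref{main}).

\section{Mass spectrum at the edge and the bare intercept}

In the saturated Schwimmer model $F\sim e^{-\Delta y_M}$, so that the mass spectrum
measures the bare intercept \cite{Boreskov}. The edge behaves differently.
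{\it For fixed $y_M=t>0$, in the limit (\ref{limit}),
\be\label{Finf}
F\to F_\infty(t)=2\sum_x\av{N^0_t(x)\,u'(x)\,u''(x)\,e^{-(N^0_t,\,u'+u'')}} .
\ee
Here $u',u''$ are independent copies of $U(\nu Vh_t(x))$, and $V$ is the
martingale limit for the source of hadron 2. At large masses
\be\label{eff}
-\lim_{t\to\infty}\frac{\ln F_\infty(t)}t=\Delta_{\rm eff}
=\max_{1\le n\le2}\varphi(n),\qquad \varphi(n)=n\,\omega(k)-\omega(nk).
\ee}

To prove eq.~(\ref{Finf}), put $u'_r(x)=r^2N'_y(b-x)$. For $f\ge0$ of finite support,
$\langle e^{-(f,u'_r)}\rangle$ is the elastic $S$-matrix of the source
$f\delta(s-t)$ on hadron 2. It can be evaluated in the frame $Y/2$, where
eqs.~(\ref{fact}) and (\ref{U}) give the limit $\langle e^{-(f,u')}\rangle$.
Hence $u'_r\to u'$ in distribution on any finite set of sites. Also
$N_t\le N^0_t$, and $N_t\to N^0_t$ in the mean by eq.~(\ref{spine}).

By eq.~(\ref{prop}), $\av{u_r'(x)}\le Ce^{C|x|}$. Since $G_t$ has all exponential
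moments, distant sites contribute uniformly little to the sum in eq.~(\ref{F})
and to its exponent. For each remaining term, the region $N_t(x)<\delta$ contributes
$O(\delta)$ by independence of the three fields. Outside this region the term is
bounded. So the limit can be taken under the average, which gives
eq.~(\ref{Finf}).

For the upper bound in eq.~(\ref{eff}) drop the exponential and use
$\av{u'}\le\min(Ch_t,\Delta)$. For $1\le n\le2$ this gives
$F_\infty\le C\sum_xG_t(x)h_t(x)^n=Ce^{-\varphi(n)t}$.

For the lower bound restrict both copies of $V$ to an interval $[c,C]$ of positive
probability. By concavity $c\min(h_t,1)\le u'\le Ch_t$ there. Apply
eq.~(\ref{spine}) to $N^0$, use Jensen's inequality for the given spine, and tilt
the spine by $nk$. The result is
\[
F_\infty\ge c\,e^{-\varphi(n)t}\av{h_t(\xi_t)^{-n}\min(h_t(\xi_t),1)^2
\exp\Big[-C\int_0^th_s(\xi_s)ds\Big]},\qquad\xi=\xi^{nk}.
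\]
If $\varphi'(n)=D(nk)>0$, then almost surely the integral converges and
$t^{-1}\ln h_t(\xi_t)\to-\varphi'(n)$. The decay rate of $F_\infty$ is therefore
at most $\varphi(n)+(2-n)\varphi'(n)$. The function $\varphi$ is concave and
$\varphi'(1)>0$. Let $n$ increase to the point of the maximum, where either $n=2$
or $\varphi'=0$. This completes the proof of eq.~(\ref{eff}).

On a fine lattice eq.~(\ref{eff}) gives
\be\label{effG}
\frac{\Delta_{\rm eff}}{\Delta}=
\begin{cases}
1-2\kappa^2=\dfrac{2Y_0}{Y}-1, & Y_0\le Y\le\frac32Y_0,\\[3mm]
\dfrac{(1-\kappa^2)^2}{4\kappa^2}=\dfrac{Y_0^2}{4Y(Y-Y_0)}, & Y\ge\frac32Y_0 .
\end{cases}
\ee
The same two functions of $\kappa$ were found in ref.~\cite{CP} for the mean
overlap in one branching Brownian motion without competition, at inverse temperature
$\sqrt2\kappa$. A spine of doubled tilt also appears there. The new point of
eq.~(\ref{effG}) is that these exponents govern the diffractive spectrum of the
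interacting theory, with $\kappa$ fixed by the energy. They change form at the
energy where the critical gap (\ref{crit}) first appears. Their vanishing for
$Y\gg Y_0$ is consistent with the power laws in rapidity of refs.~\cite{MM}.

Thus the survival probability at the edge can be calculated with all pomeron
loops, and it differs qualitatively from the result without transverse diffusion.
Gaps longer than $y_*$ do not survive, and the mass spectrum is flatter than the bare
intercept would suggest. These statements concern the weak-coupling limit
(\ref{limit}) of the lattice-regularized theory. The rate at which $S^2$ vanishes
for $y>y_*$, the full integral over $b$, and the limit $Y\to\infty$ at fixed $r$
have not been determined here.

\end{document}
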